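\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{cond}{Condition}[section]
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The geometrical-optics limit of Mie scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-frequency behaviour of the electromagnetic wave scattered by a non-absorbing sphere of refractive index $m>1$ is determined, without averaging over the frequency and without excluding resonant frequencies. The scattering amplitude is shown to be asymptotic to the infinite sum over the rays of geometrical optics, provided that the distance from the scattering angle to the rainbow of order $p$ is at least $cp^{-a}$ for some $a<7$. The exponent $7$ cannot be increased. The classical approximations for the rainbow and the glory are also proved for the full Mie series. The main step is to show that, at any real size parameter $x$, only $\OO(x^\varepsilon)$ of the trapped partial waves can be in resonance. Two examples are discussed, one of which is the water drop.
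\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

The scattering of a plane electromagnetic wave by a homogeneous sphere is the basic model for the rainbow and the glory. Its exact solution goes back to Lorenz and to Mie \cite{Mie}. Let $m$ be the refractive index of the sphere and $x$ its circumference divided by the wavelength. The amplitudes of the two polarizations at the scattering angle $\theta\in[0,\pi]$ are \cite[Ch.~4]{BH}
\begin{equation}\label{mie}
S_j(\theta)=\sum_{n=1}^\infty\frac{2n+1}{n(n+1)}\left(c_n^{(j)}\tau_n(\theta)+c_n^{(3-j)}\pi_n(\theta)\right)\qquad(j=1,2),
\end{equation}
where $\pi_n(\theta)=P_n'(\cos\theta)$, $\tau_n(\theta)=n(n+1)P_n(\cos\theta)-\pi_n(\theta)\cos\theta$, and
\begin{equation}\label{coef}
c_n^{(j)}=\frac{\psi_n(mx)\psi_n'(x)-\kappa_j\psi_n'(mx)\psi_n(x)}{\psi_n(mx)\xi_n'(x)-\kappa_j\psi_n'(mx)\xi_n(x)},\qquad \kappa_1=m,\quad\kappa_2=\frac1m.
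\end{equation}
Here $P_n$ is the Legendre polynomial, and $\psi_n$, $\xi_n$ are Riccati--Bessel functions (see Appendix \ref{appA}). The coefficients $c_n^{(1)}$ and $c_n^{(2)}$ are usually written $b_n$ and $a_n$. Throughout this paper $m>1$ is real and fixed, and $x\to+\infty$.

Much work has gone into recovering the optics of rays from \eqref{mie}. Debye \cite{Debye}, for the cylinder, and van der Pol and Bremmer \cite{PB}, for the sphere, expanded the coefficients in a geometric series whose $p$th term describes a wave that crosses the interior $p$ times. Van de Hulst \cite[Ch.~12 and 13]{Hulst} discarded the terms with $n+\frac12>x$, which correspond to rays that miss the sphere, and applied stationary phase to the rest. This ``localization principle'' leads to geometrical optics, to Airy's theory of the rainbow \cite{Airy}, and to a theory of the glory. The individual terms of Debye's series were later analysed in great detail by Nussenzveig and his collaborators \cite{KN,Nus,NW}. A survey is given by Adam \cite{Adam}.

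Two difficulties prevent these arguments from being proofs about the full series. First, there are about $(m-1)x$ partial waves with $x<n+\frac12<mx$, and they are trapped by total internal reflection. Each of them is negligible for most $x$, but its coefficient rises to $1$ at a resonance (compare \cite[Sec.~6]{CS}). The simultaneous resonance of $x^{1/2}$ of these waves could change the leading term. Second, every term of Debye's series with $p>m$ has a rainbow, at which its ray approximation is infinite. For water, these rainbows are dense in $[0,\pi]$.

The rigorous theory avoids the first difficulty in one way or another. The ray approximation of the scattering amplitude was established by Majda \cite{Majda} for convex impenetrable obstacles and by Robert and Tamura \cite{RT} for non-trapping potentials. In the presence of trapping one averages over the energy \cite{Yajima}, or assumes that no resonance is closer to the real axis than a power of the wavelength \cite{Alex,Michel}. For transparent obstacles, Majda and Taylor \cite{MT} worked with a filtered amplitude, and Lafontaine, Spence and Wunsch \cite{LSW} obtained polynomial resolvent bounds outside a small set of frequencies. The assumption on the resonances is false for a transparent sphere, by a theorem of Popov and Vodev \cite{PV}; see \cite{Waters} for recent work on these resonances. We know of no earlier proof, for any $m>1$ and any $\theta\in(0,\pi)$, that \eqref{mie} is asymptotic to its ray approximation as $x\to+\infty$ through all real values. The purpose of this paper is to supply such a proof, and to show that the statement needs an arithmetic condition on $\theta$.

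Some notation is required. We write $\nu=n+\frac12$, and in every sum over $n$ the letter $t$ stands for the impact parameter $\nu/x$. We put
\[
s=|1-t^2|^{1/2},\qquad u=(m^2-t^2)^{1/2},\qquad q=\frac{\kappa_ju}{m},\qquad r=\frac{s-q}{s+q}.
\]
For $0\le t\le1$, the number $r$ is Fresnel's reflection coefficient. The ray with impact parameter $t$ that crosses the sphere $p$ times has the amplitude
\[
A_0^{(j)}(t)=ir,\qquad A_p^{(j)}(t)=(1-r^2)(ir)^{p-1}\quad(p\ge1).
\]
Its deflection and its optical path are
\[
\Theta_p(t)=2\arccos t-2p\arccos(t/m),\qquad L_p(t)=2pu-2s.
\]
The function $\Psi_p(t)=L_p(t)+t\Theta_p(t)$ satisfies $\Psi_p'=\Theta_p$. The localization principle replaces $c_n^{(j)}$ by
\[
\widetilde c_n^{\,(j)}=\frac12-\frac12\sum_{p=0}^\infty A_p^{(j)}(t)e^{ix\Psi_p(t)}\quad(\nu<x),\qquad \widetilde c_n^{\,(j)}=0\quad(\nu\ge x).
\]
Our first theorem justifies this replacement at every large frequency.

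\begin{theorem}\label{thm1}
Let $j\in\{1,2\}$.
\begin{enumerate}[(i)]
\item For fixed $0<\varepsilon<\frac16$, the number of $n$ such that $\nu\ge x+x^{1/3+\varepsilon}$ and $|c_n^{(j)}|>\exp(-\nu^\varepsilon)$ is $\OO(x^{2\varepsilon})$.
\item We have $\sum_{n=1}^\infty|c_n^{(j)}-\widetilde c_n^{\,(j)}|=\OO(x^{1/3})$.
\end{enumerate}
\end{theorem}

We turn to the amplitudes. The derivative of the deflection is
\begin{equation}\label{dTheta}
\Theta_p'(t)=\frac2u\left(p-\frac us\right),
\end{equation}
and $u/s$ increases from $m$ to $+\infty$ on $[0,1)$. Thus $\Theta_p'$ has no zero if $p<m$, and exactly one zero $t_p$ if $p\ge m$. This zero, the corresponding value of $s$, and $h_p=-\frac12\Theta_p''(t_p)$ are given by
\[
t_p=\sqrt{\frac{p^2-m^2}{p^2-1}},\qquad s_p=\sqrt{\frac{m^2-1}{p^2-1}},\qquad h_p=\left(1-\frac1{p^2}\right)\frac{t_p}{s_p^3}.
\]
We write
\[
\Theta_p(t_p)=\sigma_p\theta_p+2\pi k_p\qquad(0\le\theta_p\le\pi,\ \sigma_p=\pm1,\ k_p\in\mathbb Z),
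\]
and call the numbers $\theta_p$ the \emph{rainbow angles}.

\begin{cond}\label{cond}
There are constants $a<7$ and $c>0$ such that $|\theta-\theta_p|\ge cp^{-a}$ for every integer $p\ge m$.
\end{cond}

For a real number $\omega$ and a bounded function $g$ on $[0,1]$, we define the \emph{ray sum}
\begin{equation}\label{raysum}
G_j(\omega;g)=\sum_{p,k,t}(-1)^k\frac{g(t)A_p^{(j)}(t)}{|\Theta_p'(t)|^{1/2}}\exp\left(ixL_p(t)+\frac{\pi i}4\sgn\Theta_p'(t)\right).
\end{equation}
The summation is over all integers $p\ge0$ and $k$, and all $t\in(0,1)$, for which $\Theta_p(t)=\omega+2\pi k$. The following is the main result of the paper.

\begin{theorem}\label{thm2}
Let $0<\theta<\pi$ and $j\in\{1,2\}$.
\begin{enumerate}[(i)]
\item If $\theta$ satisfies Condition \ref{cond}, then
\begin{equation}\label{GO}
S_j(\theta)=-\frac{x}{\sqrt{\sin\theta}}\left(e^{\pi i/4}G_j(\theta;t^{1/2})+e^{-\pi i/4}G_j(-\theta;t^{1/2})\right)+o(x)
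\end{equation}
as $x\to+\infty$, and both ray sums converge absolutely.
\item If $\theta$ is not a rainbow angle and $\liminf_{p\to\infty}p^7|\theta-\theta_p|=0$, then
\[
\limsup_{x\to+\infty}x^{-1}|S_j(\theta)|=+\infty.
\]
\end{enumerate}
\end{theorem}

\paragraph{\emph{Remarks}}
\begin{enumerate}
\item The right-hand side of \eqref{GO} is $\OO(x)$. Hence part (ii) shows that the number $7$ in Condition \ref{cond} cannot be increased (see also Section \ref{water}).
\item An angle that violates Condition \ref{cond} is either a rainbow angle or, for each $a<7$, lies in infinitely many of the intervals $|\theta-\theta_p|<p^{-a}$. Therefore \eqref{GO} holds outside a set of angles of Hausdorff dimension at most $\frac17$.
\item The proofs of Theorems \ref{thm1} and \ref{thm2} use only that $\kappa_j$ is a positive constant. They therefore apply also to the scalar amplitude $\sum(2n+1)c_nP_n(\cos\theta)$ of a penetrable ball.
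\end{enumerate}

The next theorem covers the transition regions about the rainbows and about the axis. Its first part needs no arithmetic assumption.

\begin{theorem}\label{thm3}
Let $j\in\{1,2\}$.
\begin{enumerate}[(i)]
\item Uniformly for $\theta$ in compact subsets of $(0,\pi)$,
\begin{multline}\label{rainbow}
S_j(\theta)=-x^{7/6}\sqrt{\frac{2\pi}{\sin\theta}}\sum_{p>m}(-1)^{k_p}e^{\sigma_p\pi i/4}\,\frac{t_p^{1/2}A_p^{(j)}(t_p)}{h_p^{1/3}}\,e^{ix(L_p(t_p)-\sigma_pt_p(\theta-\theta_p))}\\
\times\Ai\left(\sigma_ph_p^{-1/3}x^{2/3}(\theta-\theta_p)\right)+o(x^{7/6}).
\end{multline}
The $p$th term of the series is $\OO(p^{-2})$.
\item Let $v\ge0$ be bounded, and put $g_1(t)=tJ_1'(vt)$ and $g_2(t)=J_1(vt)/v$, with the limiting values at $v=0$. If the angle $0$ satisfies Condition \ref{cond}, then
\begin{equation}\label{forward}
S_j(v/x)=x^2\frac{J_1(v)}v-\sqrt{2\pi}\,x^{3/2}\left(G_j(0;g_1)+G_{3-j}(0;g_2)\right)+o(x^{3/2}).
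\end{equation}
If the angle $\pi$ satisfies Condition \ref{cond}, then
\begin{equation}\label{glory}
S_j(\pi-v/x)=-i\sqrt{2\pi}\,x^{3/2}\left(G_j(\pi;g_1)-G_{3-j}(\pi;g_2)\right)+o(x^{3/2}).
\end{equation}
The ray sums converge absolutely, and both formulae are uniform in $v$.
\end{enumerate}
\end{theorem}

The extinction and backscattering efficiencies of the sphere are $Q_{\rm ext}=4x^{-2}\Re S_1(0)$ and $Q_{\rm b}=4x^{-2}|S_1(\pi)|^2$. The assertion that $Q_{\rm ext}\to2$ is known as the extinction paradox. The corollary below gives the exact order of the error for almost every index.

\begin{cor}\label{cor}
For every $m>1$, we have $Q_{\rm ext}=2+\OO(x^{-1/3})$. For almost every $m>1$, both \eqref{forward} and \eqref{glory} hold, and
\[
0<\limsup_{x\to+\infty}x^{1/2}|Q_{\rm ext}-2|<+\infty,\qquad 0<\limsup_{x\to+\infty}x^{-1}Q_{\rm b}<+\infty.
\]
\end{cor}

The individual terms in \eqref{GO}--\eqref{glory} are those found formally in the works cited above. What is new is that their infinite sums describe the exact solution at all large frequencies, and the arithmetic threshold for this to happen.

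Sections \ref{sec2}--\ref{sec5} contain the proofs, in the order in which the results were stated. Section \ref{sec6} treats two examples, and Section \ref{sec7} lists some questions that are left open. Standard facts on Bessel functions and exponential sums are collected in two appendices.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

We omit the index $j$ and put $y=mx$. The notation $X\ll Y$ means $X=\OO(Y)$, and $X\asymp Y$ means $X\ll Y\ll X$. All constants may depend on $m$, the letter $c$ denotes small positive constants, and $\|\cdot\|$ is the distance to the nearest integer.

The plan is to show that a resonant wave gives a lattice point very close to an analytic curve, and to count these points by the determinant method of Bombieri and Pila \cite{BP}. For points near definable sets see \cite{Hab}, and for point counting with the zeros of a Bessel function of fixed order see \cite{BKKP}. Our curve depends on $x$, is known only asymptotically, and has a turning point at each end, so we give a direct argument.

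\subsection{The resonance phase}
Write $\xi_n=\psi_n-i\chi_n$. Then $c_n=\mathcal N/(\mathcal N-i\mathcal D)$, where $\mathcal N$ is the numerator in \eqref{coef} and $\mathcal D=\psi_n(y)\chi_n'(x)-\kappa\psi_n'(y)\chi_n(x)$. Both numbers are real, so $|c_n|\le\min(1,|\mathcal N/\mathcal D|)$.

Suppose that $\nu\ge x+Tx^{1/3}$, where $T$ is a large constant. Put
\[
\Lambda=-\frac{\chi_n'(x)}{\chi_n(x)},\qquad\Lambda_1=\frac{\psi_n'(x)}{\psi_n(x)},\qquad\eta=x(t\operatorname{arccosh}t-s).
\]
By \eqref{A2}, we have $\Lambda\asymp\Lambda_1\asymp s$ and $\psi_n(x)/\chi_n(x)\ll e^{-2\eta}$. Since
\[
\frac{\mathcal N}{\mathcal D}=\frac{\psi_n(x)}{\chi_n(x)}\left(1-\frac{(\Lambda+\Lambda_1)\psi_n(y)}{\Lambda\psi_n(y)+\kappa\psi_n'(y)}\right),
\]
it follows that
\begin{equation}\label{tunnel}
|c_n|\ll e^{-2\eta}\left(1+\frac{s|\psi_n(y)|}{|\Lambda\psi_n(y)+\kappa\psi_n'(y)|}\right).
\end{equation}
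Here $\eta\asymp xs^3$ if $\nu\le y$, and $\eta\gg\nu$ if $\nu\ge y$.

Suppose in addition that $\nu\le y-Tx^{1/3}$, and let
\[
f=\frac1\pi\left(u-t\arccos\frac tm\right),\qquad\phi=\pi xf-\frac\pi4.
\]
With the symbol $[1]_z$ of Appendix \ref{appA}, formulae \eqref{A1} and \eqref{A2} give
\[
\Lambda\xi_n(y)+\kappa\xi_n'(y)=i(u/m)^{-1/2}e^{i\phi}B,\qquad B=q[1]_y-is[1]_x[1]_y.
\]
The number $B$ is close to $q-is$, whose modulus is $\asymp1$. We define $\Phi=(\phi+\arg B)/\pi$, with the principal value of the argument. On taking real parts and using $|\psi_n(y)|\le|\xi_n(y)|\ll u^{-1/2}$, we obtain from \eqref{tunnel}
\begin{equation}\label{res}
|c_n|\ll e^{-2\eta}\left(1+\frac s{\|\Phi\|}\right).
\end{equation}

We next approximate $\Phi$ by an analytic function. For $1\le t\le m$, introduce $w\in[0,\frac\pi2]$ by
\[
s=\sqrt{m^2-1}\,\sin w,\qquad u=\sqrt{m^2-1}\,\cos w,\qquad t=\sqrt{1+s^2}.
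\]
Let $w_n$ be the value that corresponds to $t=\nu/x$. Since $\arccos(t/m)=\arcsin(u/m)$, the functions $t$, $f$ and $\log(q\pm is)$ are analytic in $w$ on the closed interval $[0,\frac\pi2]$. Fix $\rho_0<\frac1{10}$ so small that they are analytic and bounded in
\[
\mathbf W=\left\{w\in\mathbb C:\dist\left(w,[0,\tfrac\pi2]\right)<3\rho_0\right\}.
\]

Given an integer $K\ge1$, let $B_K(w)$ be obtained from $B$ by retaining $K$ terms in each factor $[1]$. This function is meromorphic in $\mathbf W$, with possible poles at $0$ and $\frac\pi2$ only. Let $\mathbf W_x$ be $\mathbf W$ with discs of radius $T_Kx^{-1/3}$ about these two points removed. If $T_K$ is large, then $|B_K/(q-is)-1|\le\frac12$ in $\mathbf W_x$. Hence $B_K$ has a bounded single-valued logarithm there, and we may define
\[
\Phi_K(w)=xf-\frac14+\frac1{2\pi i}\left(\log B_K(w)-\overline{\log B_K(\overline w)}\right).
\]
This function is analytic in $\mathbf W_x$. Near $w=0$ we have $B_K=q(1+\OO(|w|))$, and so
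\begin{equation}\label{PhiK}
\Phi_K(w)=xf-\tfrac14+\OO(|w|)\qquad(w\in\mathbf W_x).
\end{equation}
If $T$ is large in terms of $K$, then $w_n\in\mathbf W_x$ and
\begin{equation}\label{Phierr}
\Phi-\Phi_K(w_n)\ll s(xs^3)^{-K}+(xu^3)^{-K}.
\end{equation}
The constants in \eqref{PhiK} and \eqref{Phierr} depend on $K$.

\subsection{Counting the resonant waves}\label{count}
Consider the range
\[
x+x^{1/3+\varepsilon}\le\nu\le y-x^{1/3+\varepsilon},
\]
in which $xs^3$, $xu^3$ and $\eta$ are all $\gg x^{3\varepsilon/2}$. Call $n$ \emph{resonant} if $\|\Phi\|\le e^{-\eta}$. If $n$ is not resonant and $x$ is large, then $|c_n|\le\exp(-\nu^\varepsilon)$ by \eqref{res}. If $n$ is resonant, then by \eqref{Phierr} there is an integer $l_n$ with
\begin{equation}\label{near}
|\Phi_K(w_n)-l_n|\le x^{-\varepsilon K}.
\end{equation}

The points $w_n$ are at distance $\gg x^{-1/3+\varepsilon/2}$ from $0$ and $\frac\pi2$. We cover them by $\OO(x^\varepsilon\log x)$ intervals
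\[
I=[w_*-\rho x^{-\varepsilon},\,w_*+\rho x^{-\varepsilon}],\qquad\rho=\min(w_*,\tfrac\pi2-w_*)\gg x^{-1/3+\varepsilon/2}.
\]
We shall prove that each $I$ contains $\OO(1)$ resonant points. The integer $K$ is chosen at the end, and $x$ is taken large in terms of $K$. In particular, the disc $|w-w_*|\le\rho_0\rho$ lies in $\mathbf W_x$.

\emph{Step 1: the resonant points lie on an algebraic curve.} Choose an integer $D$ so large that $M=(D+1)(D+2)/2$ satisfies $\varepsilon(M-1)>2D$. Take any $M$ resonant points in $I$. Form the determinant $\Delta$ with entries $(\nu/x)^\alpha(l_n/x)^\beta$, where the rows are indexed by the points and the columns by the pairs of non-negative integers with $\alpha+\beta\le D$. Multiplying the column $(\alpha,\beta)$ by $(2x)^{\alpha+\beta}$ makes its entries integers. Thus either $\Delta=0$ or $|\Delta|\ge(2x)^{-DM}$.

The functions $e_{\alpha\beta}=t^\alpha(\Phi_K/x)^\beta$ are bounded in $\mathbf W_x$. As is usual with interpolation determinants \cite{Laurent}, consider
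\[
z\mapsto\det\left[e_{\alpha\beta}\left(w_*+z(w_n-w_*)\right)\right].
\]
This function is analytic and bounded for $|z|\le\rho_0x^\varepsilon$. Taylor expansion of the columns shows that it vanishes at $z=0$ to order at least $M(M-1)/2$. By Schwarz's lemma at $z=1$ and by \eqref{near},
\[
\Delta\ll x^{-\varepsilon M(M-1)/2}+x^{-\varepsilon K}.
\]
If $\varepsilon K>DM$, then $\Delta=0$ for every choice of the $M$ points. Consequently there is a real polynomial $\Pi$ of degree at most $D$, whose largest coefficient has modulus $1$, such that $\Pi(\nu/x,l_n/x)=0$ at all resonant points of $I$. Put
\[
H=\Pi(t,\Phi_K/x),\qquad H_0=\Pi(t,f).
\]
Then $H(w_n)\ll x^{-\varepsilon K}$ at these points. By \eqref{PhiK}, we also have $H=H_0+\OO(1/x)$ in $\mathbf W_x$. In particular, $|H|\le C_0$ there for large $x$, with $C_0$ independent of $K$.

\emph{Step 2: the function $H$ is not too flat at $w_*$.} Since $df/dt=-\pi^{-1}\arccos(t/m)$, the function $f$ is not algebraic in $t$. Hence $H_0$ does not vanish identically. The normalized polynomials $\Pi$ form a compact set, so there are $N_0$ and $c_0>0$, depending only on $D$ and $m$, with the following property: at each point of $[0,\frac\pi2]$, one of the first $N_0$ Taylor coefficients of $H_0$ has modulus at least $2c_0$.

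We claim that, for some number $\mathcal M\ge x^{-N_0}$, the function $\widetilde H(z)=H(w_*+\rho z)/\mathcal M$ satisfies
\begin{equation}\label{flat}
\max_{|z|\le\rho_0}|\widetilde H(z)|\le C_1,\qquad\max_{0\le l<N_1}|\widetilde H^{(l)}(0)|\ge\frac1{C_1},
\end{equation}
where $C_1$ and $N_1$ are \emph{independent of $K$}, $I$ and $x$. If $\rho>\rho_0$, this follows with $\mathcal M=1$ from Cauchy's inequalities for $H-H_0$.

Suppose that $\rho\le\rho_0$, and let $w^0\in\{0,\frac\pi2\}$ be the endpoint nearest to $w_*$. For $\varrho_1:=x^{-1/3+\varepsilon/4}\le\varrho\le2\rho_0$, let $\mathcal M(\varrho)$ be the maximum of $|H|$ on the circle $|w-w^0|=\varrho$. Integration over the circle of radius $\rho_0$ shows that the Laurent coefficients of $H$ of index $0,\dots,N_0-1$ differ from those of $H_0$ by $\OO(1/x)$. Therefore
\[
c_0\varrho^{N_0}\le\mathcal M(\varrho)\le C_0.
\]
By Hadamard's three circles theorem, $\log\mathcal M(\varrho)$ is a convex function of $\log\varrho$. Since $\rho/\varrho_1\ge x^{\varepsilon/5}$ and $\mathcal M(\rho)\ge x^{-N_0}$, convexity gives
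\[
\frac{\mathcal M(2\rho)}{\mathcal M(\rho)}\le\frac{\mathcal M(2\rho_0)}{\mathcal M(\rho_0)}\le\frac{C_0}{c_0\rho_0^{N_0}},\qquad
\log\frac{\mathcal M(\rho/2)}{\mathcal M(\rho)}\le\frac{5\log2}{\varepsilon\log x}\log\left(C_0x^{N_0}\right).
\]
Both bounds are $\OO(1)$, independently of $K$. Take $\mathcal M=\mathcal M(\rho)$. Then $\widetilde H$ is uniformly bounded in one of the annuli $\frac12<|z\pm1|<2$, and its maximum modulus on the circle $|z\pm1|=1$ equals $1$. By Montel's theorem, the functions with these two properties form a compact family, which does not contain the zero function. If the second inequality in \eqref{flat} failed for all $C_1$ and $N_1$, a member of this family would vanish to infinite order at $z=0$. This proves the claim.

\emph{Step 3: choice of $K$.} Take $K$ with $\varepsilon K>\max(DM,N_0+N_1)$, and suppose that $I$ contains $N_1$ resonant points. The corresponding values of $z$ satisfy $|z|\le x^{-\varepsilon}$. Their mutual distances are $\gg1/x$, because $dt/dw$ is bounded. At each of them, $\widetilde H\ll x^{N_0-\varepsilon K}$. Thus, for $l<N_1$, a divided difference of $\widetilde H$ of order $l$ at these points is $\OO(x^{l+N_0-\varepsilon K})=o(1)$. By Cauchy's formula and the first inequality in \eqref{flat}, the same divided difference equals $\widetilde H^{(l)}(0)/l!+\OO(x^{-\varepsilon})$. This contradicts the second inequality in \eqref{flat}.

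The number of resonant $n$ is therefore $\OO(x^\varepsilon\log x)$.

\subsection{Completion of the proof of (i)}
Let $\nu>y-x^{1/3+\varepsilon}$, so that $s\gg1$ and $\eta\gg\nu$. We use the equation
\begin{equation}\label{ode}
\psi_n''(z)=\left(\frac{n(n+1)}{z^2}-1\right)\psi_n(z).
\end{equation}
If $n(n+1)\ge y^2$, it shows that $\psi_n(y)$ and $\psi_n'(y)$ are positive. The fraction in \eqref{tunnel} is then bounded, and
\begin{equation}\label{largen}
c_n\ll e^{-cn}\qquad(n(n+1)\ge y^2).
\end{equation}

If $n(n+1)<y^2$, the fraction is again bounded unless $|\psi_n(y)|\le C|\psi_n'(y)|$, where $C$ is a suitable constant. Suppose that this inequality holds. The coefficient in \eqref{ode} is $\OO(x^{-2/3+\varepsilon})$ for $\min(\nu,y-2C)\le z\le y+2C$. Hence
\[
\frac{\psi_n(y+h)}{\psi_n'(y)}=\frac{\psi_n(y)}{\psi_n'(y)}+h+o(1)\qquad(|h|\le2C),
\]
and some positive zero $j_{\nu,k}$ of $J_\nu$ lies within $2C$ of $y$. All positive zeros exceed $\nu$, and by Sturm's comparison theorem those below $y+2C$ are $\gg x^{1/3-\varepsilon/2}$ apart. Thus $k\ll x^{3\varepsilon/2}$.

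Now $j_{\nu,k}^2$ is the $k$th Dirichlet eigenvalue of $-d^2/dz^2+(\nu^2-\frac14)z^{-2}$ on $(0,1)$. By the min--max principle, $j_{\nu,k}^2-\nu^2$ is non-decreasing in $\nu$. If the same $k$ occurs for two orders $\nu<\nu'$, it follows that $\nu'^2-\nu^2\ll x$, so $\nu'-\nu\ll1$. There are therefore $\OO(x^{3\varepsilon/2})$ exceptional values of $n$ in the present range. Together with Section \ref{count}, this proves (i).

\subsection{Proof of (ii)}
First let $\nu\le x-x^{1/3}$, and put $\phi_0=x(s-t\arccos t)-\frac\pi4$. Denote the denominator in \eqref{coef} by $X$. Since $2\psi_n=\xi_n+\overline{\xi_n}$, we have $1-2c_n=-\overline X/X$. By \eqref{A1}, with $\phi$ given by the same formula as before,
\[
X=(su/m)^{-1/2}e^{i\phi_0}\left(is\cos\phi+q\sin\phi+\OO\left(\frac{s+|\sin\phi|}{xs^3}+\frac1x\right)\right).
\]
As $q\asymp1$, the modulus of $is\cos\phi+q\sin\phi$ is $\gg s+|\sin\phi|$. Hence
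\[
1-2c_n=e^{-2i\phi_0}\frac{r+e^{2i\phi}}{1+re^{2i\phi}}+\OO\left(\frac1{xs^3}\right).
\]
Expansion in powers of $e^{2i\phi}$ shows that the first term on the right is $1-2\widetilde c_n$. This identity holds for all $\nu<x$ and implies $|\widetilde c_n|\le1$. Since $s^2\ge(x-\nu)/x$, the sum of the error terms is
\[
\ll x^{1/2}\sum_{\nu\le x-x^{1/3}}(x-\nu)^{-3/2}\ll x^{1/3}.
\]

For any fixed $l_0$, the terms with $|\nu-x|\le l_0x^{1/3}$ contribute $\OO(x^{1/3})$. By part (i) with $\varepsilon=\frac1{10}$, those with $\nu\ge x+x^{1/3+1/10}$ contribute $\OO(x^{1/5})$. There remain the windows
\[
lx^{1/3}\le\nu-x\le(l+1)x^{1/3},\qquad l_0\le l\le x^{1/10},
\]
in which $s\asymp l^{1/2}x^{-1/3}$ and $\eta\asymp l^{3/2}$. Regard $\Phi_3$ as a function of the continuous variable $\nu$. Applying Cauchy's inequality to the remainder in \eqref{PhiK}, on a disc of radius $(\nu-x)/2$, we find that
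\[
\frac{d^2\Phi_3}{d\nu^2}=\frac1{\pi ux}+\OO\left(\frac1{l^{3/2}x}\right)\asymp\frac1x,
\]
provided that $l_0$ is large. Let $\delta=l^{-4}x^{-1/3}$. By \eqref{Phierr}, $\Phi-\Phi_3\ll\delta$. The estimate \eqref{lattice} with $N=x^{1/3}$ now shows that $\|\Phi\|\le\delta$ for only $\OO(1+l^{-2}x^{1/3})$ values of $n$ in the window. For these we use $|c_n|\le1$. For the others, \eqref{res} gives $c_n\ll l^{9/2}\exp(-cl^{3/2})$. Summation over $l$ yields $\OO(x^{1/3})$, and (ii) follows.

\section{Proof of Theorem \ref{thm2}}\label{sec3}

We reduce the amplitude to a series of exponential sums. Poisson summation is the customary way to treat a single such sum (see, e.g., \cite{BM}); the additional task here is to control the dependence on $p$. Some of the estimates are stated in the form needed for Theorem \ref{thm3}.

\subsection{Reduction to exponential sums}
Let $g$ be one of the functions $t^{1/2}$, $g_1(t)$, $g_2(t)$. All estimates below are uniform for bounded $v$. For real $\omega$, define
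\[
E_p(\omega)=\sum_{\nu<x}g(t)A_p(t)e^{i(x\Psi_p(t)-\nu\omega)},\qquad F_{p,k}(t)=\Psi_p(t)-(\omega+2\pi k)t.
\]
Note that
\begin{equation}\label{FL}
F_{p,k}'=\Theta_p-\omega-2\pi k,\qquad F_{p,k}=L_p+tF_{p,k}'.
\end{equation}
For $p\ge m$, let $k(p)$ be an integer that minimizes $|F_{p,k}'(t_p)|$. We write $F_p=F_{p,k(p)}$ and $d_p=d_p(\omega)=|F_p'(t_p)|$. Thus $d_p\le\pi$, and $\min(d_p(\theta),d_p(-\theta))=|\theta-\theta_p|$ for $0\le\theta\le\pi$.

On compact subsets of $(0,\pi)$ we have \cite[\S\S7.32 and 8.21]{Szego}
\[
P_n(\cos\theta)=\sqrt{\frac2{\pi\nu\sin\theta}}\cos\left(\nu\theta-\frac\pi4\right)+\OO(\nu^{-3/2}),\qquad\pi_n(\theta)=\OO(\nu^{1/2}).
\]
We insert these in \eqref{mie} and use Theorem \ref{thm1}(ii) together with \eqref{largen}. By partial summation, the term $\frac12$ of $\widetilde c_n$ contributes $\OO(x^{1/2})$. Hence, with $g=t^{1/2}$,
\begin{equation}\label{reduce}
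S_j(\theta)=-\sqrt{\frac x{2\pi\sin\theta}}\sum_{\sigma=\pm1}e^{\sigma\pi i/4}\sum_{p=0}^\infty E_p(\sigma\theta)+\OO(x^{5/6}).
\end{equation}

\subsection{Terms of fixed order}
By \eqref{dTheta}, the function $\Theta_p$ has at most two intervals of monotonicity. Statement (V2) of Appendix \ref{appB} therefore gives, for fixed $p$ and $|\omega|\le\pi$,
\begin{equation}\label{poisson}
E_p(\omega)=x\sum_{|k|\le p+2}(-1)^k\int_0^1gA_pe^{ixF_{p,k}}dt+\OO(1).
\end{equation}

Fix $\omega$, and assume that $d_p>0$ if $p\ge m$. Let $\delta$ be small. On $[1-\delta,1)$ we have $|\Theta_p'|\gg\delta^{-1/2}$, so by (V1) this interval contributes $\OO(\delta^{1/4}x^{-1/2})$ to each integral. On $[0,\delta]$, the supremum and the variation of $gA_p$ are $\OO(\delta^{1/2})$. Moreover, $F_{p,k}''(0)\ne0$ if $p\ne m$, and $F_{p,k}'(0)\ne0$ if $p=m$. This interval thus contributes $\OO(\delta^{1/2}x^{-1/2})$. The stationary points in $(\delta,1-\delta)$ are non-degenerate, and the method of stationary phase applies there. Letting $x\to+\infty$ and then $\delta\to0$, and using \eqref{FL}, we obtain
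\begin{equation}\label{fixed}
E_p(\omega)=\sqrt{2\pi x}\,G^{[p]}+o(x^{1/2}),
\end{equation}
where $G^{[p]}$ is the finite sum of the terms of order $p$ in \eqref{raysum}.

\subsection{Terms of high order}
Let $p\ge p_0$, where $p_0$ is large in terms of $m$. The constants in this subsection do not depend on $p$ or $\omega$. We divide $[0,1]$ into the \emph{rainbow range} $s\le2s_p$ and the \emph{outer range} $s>2s_p$, and put
\[
R_p(\omega)=\int_{s\le2s_p}gA_pe^{ixF_p}dt.
\]
We shall prove that
\begin{equation}\label{Rp}
R_p(\omega)\ll\min\left(p^{-3},\ x^{-1/3}p^{-2},\ x^{-1/2}p^{-7/4}d_p^{-1/4}\right),
\end{equation}
and that, uniformly for $P\ge p_0$,
\begin{equation}\label{tail}
\sum_{p\ge P}E_p(\omega)=x\sum_{p\ge P}(-1)^{k(p)}R_p(\omega)+\OO\left(x^{1/2}P^{-1/2}+x^{1/3}\right).
\end{equation}

The coefficient $r$ is a smooth function of $s\in[0,1]$, and $1-|r|\asymp s$. Hence
\[
|A_p|\ll se^{-cps},\qquad|dA_p/ds|\ll(1+ps)e^{-cps}.
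\]
For $l=0,1,2,\dots$, let $I_l$ be the interval of $t$ on which $l\le ps\le l+1$. On $I_l$, the supremum and the variation of $gA_p$ are $\OO(p^{-1}(l+1)e^{-cl})$, and the variation of $\Theta_p$ is $\OO(l+1)$.

In the outer range, $u/s\le\frac12(p^2+3)^{1/2}\le\frac23p$, so $\Theta_p'\gg p$. The rainbow range has length $\OO(p^{-2})$ and meets $\OO(1)$ of the intervals $I_l$. In it,
\[
\Theta_p(t)-\Theta_p(t_p)\ll\frac1p,\qquad\Theta_p''=-2t\left(\frac1{s^3}-\frac p{u^3}\right)\le-\lambda,\quad\text{where }\lambda\asymp p^3.
\]
Integrating $(\Theta_p'^{\,2})'=2\Theta_p'\Theta_p''$ from $t_p$, we find that in this range
\begin{equation}\label{sq}
\Theta_p'(t)^2\ge2\lambda|\Theta_p(t)-\Theta_p(t_p)|.
\end{equation}

The first bound in \eqref{Rp} is now trivial, and the second follows from (V1) with the third derivative. To prove the last one, we apply (V1) with the second derivative where $\Theta_p'^{\,2}\ge\lambda d_p$. This gives $\OO(p^{-1}x^{-1/2}(\lambda d_p)^{-1/4})$. The rest of the rainbow range is an interval of length at most $2(d_p/\lambda)^{1/2}$, on which $|F_p'|\ge d_p/2$ by \eqref{sq}. Its contribution is
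\[
\ll p^{-1}\min\left((d_p/\lambda)^{1/2},(xd_p)^{-1}\right)\le p^{-1}x^{-1/2}(\lambda d_p)^{-1/4}.
\]
This proves \eqref{Rp}.

The terms with $p>x^{1/3}$ contribute $\OO(x^{1/3})$ to both sides of \eqref{tail}. For the right-hand side this follows from \eqref{Rp}. For the left-hand side it follows from
\[
\sum_{p>x^{1/3}}|A_p|\ll\exp(-cx^{1/3}s),\qquad s^2\ge\frac{x-\nu}x.
\]
Let $p\le x^{1/3}$. Applying (V3) on each $I_l$, we see that the outer range contributes
\[
\ll\sum_{l\ge0}p^{-1}(l+1)^2e^{-cl}(x/p)^{1/2}\ll x^{1/2}p^{-3/2}
\]
to $E_p(\omega)$. In the rainbow range we have $|F_p'|\le\frac{3\pi}2$, so by (V2) its contribution is $(-1)^{k(p)}xR_p(\omega)+\OO(1/p)$. Summation over $p$ gives \eqref{tail}.

The same division bounds the terms of \eqref{raysum}. Each $I_l$ contains $\OO(l+1)$ rays from the outer range. The rainbow range contains at most two rays, and for these $\Theta_p'^{\,2}\ge2\lambda d_p$ by \eqref{sq}. The sum of the moduli of the terms of $G^{[p]}$ is therefore
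\begin{equation}\label{Gp}
\ll p^{-3/2}+p^{-7/4}d_p^{-1/4}.
\end{equation}

\subsection{Proof of (i)}
Let $\theta\in[0,\pi]$ satisfy Condition \ref{cond}, and let $\omega=\pm\theta$. We first show that
\begin{equation}\label{conv}
\sum_{p\ge p_0}p^{-7/4}d_p^{-1/4}<+\infty.
\end{equation}
Treat $p$ as a real variable. Since $\Theta_p'(t_p)=0$,
\[
\frac d{dp}\Theta_p(t_p)=-2\arccos\frac{t_p}m,\qquad\frac{d^2}{dp^2}\Theta_p(t_p)=\frac2{(m^2-t_p^2)^{1/2}}\frac{dt_p}{dp}\asymp p^{-3}.
\]
By \eqref{lattice}, the number of integers $p\in[N,2N]$ with $d_p\le\delta$ is $\OO(1+N^{3/2}\delta^{1/2})$. Thus, with $\OO(1)$ exceptions, the $l$th smallest of these $d_p$ is $\gg l^2N^{-3}$. For the exceptions we use Condition \ref{cond}. It follows that
\[
\sum_{N\le p\le2N}p^{-7/4}d_p^{-1/4}\ll N^{(a-7)/4}+N^{-1}\sum_{l\le N+1}l^{-1/2}\ll N^{(a-7)/4}+N^{-1/2},
\]
and \eqref{conv} follows by dyadic summation.

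By \eqref{Gp} and \eqref{conv}, the ray sum converges absolutely. We use \eqref{fixed} for $p<P$, and \eqref{Rp}, \eqref{tail} and \eqref{Gp} for $p\ge P$. Letting $x\to+\infty$ and then $P\to+\infty$, we arrive at
\begin{equation}\label{total}
\sum_{p=0}^\infty E_p(\omega)=\sqrt{2\pi x}\,G_j(\omega;g)+o(x^{1/2}).
\end{equation}
For $0<\theta<\pi$, substitution in \eqref{reduce} gives \eqref{GO}.

\subsection{Proof of (ii)}
Suppose that $\theta\in(0,\pi)$ is not a rainbow angle and that $S_j(\theta)=\OO(x)$. We have to show that $|\theta-\theta_p|\gg p^{-7}$. Fix a large $P$. By \eqref{reduce}, \eqref{fixed} and \eqref{tail},
\[
\sum_{\sigma=\pm1}\sum_{p\ge P}e^{\sigma\pi i/4}(-1)^{k(p)}R_p(\sigma\theta)\ll x^{-1/2}.
\]
By \eqref{Rp}, this remains true when the terms with $d_p(\sigma\theta)\ge1/p$ are deleted. Since $d_p(\theta)+d_p(-\theta)\ge2\min(\theta,\pi-\theta)$, at most one term is left for each $p$. Denote the remaining sum by $\Sigma(x)$. It is defined and bounded for all real $x$, because $R_p\ll p^{-3}$.

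We first isolate its terms. Put $b=\sqrt{m^2-1}$. For each remaining term, \eqref{FL} gives $F_p=2pb+\OO(1/p)$ throughout the rainbow range. Choose a Schwartz function $\varphi$ such that $\int\varphi(z)e^{-i\mu z}dz$ equals $1$ for $|\mu|\le b/2$ and vanishes for $|\mu|\ge b$. Then
\[
\int_{-\infty}^{+\infty}\varphi(z)e^{2ipbz}\Sigma(x-z)dz
\]
is exactly the $p$th term of $\Sigma(x)$. Hence this term is $\OO(x^{-1/2})$ for $x>0$, uniformly in $p$.

In the rainbow range $r<0$, so $A_p=(-i)^{p-1}|A_p|$. Using complex conjugation for negative $x$, we deduce that
\[
\int_{s\le2s_p}t^{1/2}|A_p|e^{ix(F_p(t)-F_p(t_p))}dt\ll|x|^{-1/2}\qquad(x\ne0).
\]
We multiply by $\delta(1-\delta|x|)$ and integrate over $|x|\le1/\delta$. The positivity of Fej\'er's kernel gives
\begin{equation}\label{fejer}
\int_{s\le2s_p,\ |F_p(t)-F_p(t_p)|\le\delta}t^{1/2}|A_p|dt\ll\delta^{1/2}\qquad(\delta>0).
\end{equation}

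Let $\ell=\gamma p^{-5}$ with $0<\gamma<1$. For $|t-t_p|\le\ell$, we have $t^{1/2}|A_p|\gg1/p$ and, by Taylor's theorem, $F_p(t)-F_p(t_p)\ll d_p\ell+p^3\ell^3$. Thus \eqref{fejer} implies $\ell^2p^{-2}\ll d_p\ell+p^3\ell^3$, that is,
\[
\gamma p^{-7}\ll d_p+\gamma^2p^{-7}.
\]
Taking $\gamma$ small, we get $d_p\gg p^{-7}$. The deleted terms satisfy $d_p\ge1/p$, so the proof is complete.

\section{Proof of Theorem \ref{thm3}}\label{sec4}

\subsection{The rainbow}
We return to \eqref{poisson} with $p$ fixed, and now seek estimates that are uniform in $\omega$. If $p<m$, then $|\Theta_p'|\gg1$, and (V1) gives $E_p\ll x^{1/2}$. If $p=m$, then $|\Theta_p'|\gg t^2$. In that case an interval $[\delta,2\delta]$ contributes $\OO(\delta^{1/2}\min(\delta,x^{-1/2}\delta^{-1}))$ to each integral, and dyadic summation gives $E_p\ll x^{5/8}$.

Let $p>m$, so that $|\Theta_p'(t)|\gg|t-t_p|$. For $k\ne k(p)$ we have $|F_{p,k}'(t_p)|\ge\pi$, and the integral is $\OO(x^{-1/2})$. For $k=k(p)$ we put $t=t_p+zx^{-1/3}$. By (V1), the part $|z|\ge Z$ contributes $\OO(Z^{-1/2}x^{-1/3})$. In the remaining part,
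\[
xF_p(t)=xF_p(t_p)+\mu z-\tfrac13h_pz^3+\OO(Z^4x^{-1/3}),\qquad\mu=x^{2/3}F_p'(t_p).
\]
We keep the linear term in the exponent. Again by (V1),
\[
\int_{-Z}^Ze^{i(\mu z-h_pz^3/3)}dz=2\pi h_p^{-1/3}\Ai(-h_p^{-1/3}\mu)+\OO(Z^{-1/2}),
\]
uniformly for real $\mu$. Letting $x\to+\infty$ and then $Z\to+\infty$, we find that, uniformly in $\omega$,
\begin{equation}\label{airy}
E_p(\omega)=2\pi x^{2/3}(-1)^{k(p)}\frac{g(t_p)A_p(t_p)}{h_p^{1/3}}e^{ixF_p(t_p)}\Ai(-h_p^{-1/3}\mu)+o(x^{2/3}).
\end{equation}

Take $\omega=\sigma\theta$, with $\theta$ in a compact subset of $(0,\pi)$. If $\sigma=\sigma_p$, then $k(p)=k_p$ and $F_p'(t_p)=\sigma_p(\theta_p-\theta)$. In view of \eqref{FL} and \eqref{reduce}, formula \eqref{airy} then produces the $p$th term of \eqref{rainbow}. If $\sigma=-\sigma_p$, then $d_p$ is bounded away from zero and the Airy factor is $o(1)$.

By \eqref{Rp} and \eqref{tail},
\begin{equation}\label{tail2}
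\sum_{p\ge P}E_p(\omega)\ll x^{2/3}P^{-1}+x^{1/2}.
\end{equation}
The terms of the series in \eqref{rainbow} are $\OO(p^{-2})$, because $A_p(t_p)\ll1/p$, $h_p\asymp p^3$ and $\Ai$ is bounded on the real line. Part (i) follows on letting $P\to+\infty$.

\subsection{The glory}
We start from the integrals of Laplace and Gegenbauer \cite[\S18.10(ii)]{DLMF}:
\[
P_n(\cos\theta)=\frac1\pi\int_0^\pi\zeta^nd\alpha,\qquad\frac{\pi_n(\theta)}{n(n+1)}=\frac1\pi\int_0^\pi\zeta^{n-1}\sin^2\alpha\,d\alpha,\qquad\zeta=\cos\theta+i\sin\theta\cos\alpha.
\]
They show that $\pi_n$ and $\tau_n$ are $\OO(n^2)$ for all $\theta$. If $\theta=v/x$ and $n\ll x$, then $\zeta^n$ and $\zeta^{n-1}$ both equal $e^{ivt\cos\alpha}+\OO(1/x)$. Since $J_1'(z)=J_0(z)-J_1(z)/z$, this yields
\[
\frac{2n+1}{n(n+1)}\tau_n(v/x)=2xg_1(t)+\OO(1),\qquad\frac{2n+1}{n(n+1)}\pi_n(v/x)=2xg_2(t)+\OO(1).
\]
Moreover, $\tau_n(\pi-\theta)=(-1)^n\tau_n(\theta)$ and $\pi_n(\pi-\theta)=(-1)^{n-1}\pi_n(\theta)$. By Theorem \ref{thm1}(ii) and \eqref{largen},
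\begin{align}
S_j(v/x)&=2x\sum_{\nu<x}\left(\widetilde c_n^{\,(j)}g_1(t)+\widetilde c_n^{\,(3-j)}g_2(t)\right)+\OO(x^{4/3}),\label{fw}\\
S_j(\pi-v/x)&=2x\sum_{\nu<x}(-1)^n\left(\widetilde c_n^{\,(j)}g_1(t)-\widetilde c_n^{\,(3-j)}g_2(t)\right)+\OO(x^{4/3}).\label{bw}
\end{align}
In \eqref{fw}, the terms $\frac12$ of the coefficients contribute
\[
x\sum_{\nu<x}tJ_0(vt)=x^2\frac{J_1(v)}v+\OO(x).
\]
In \eqref{bw} they contribute $\OO(x)$. The other terms are evaluated by \eqref{total} with $\omega=0$ and $\omega=\pi$, respectively, where we use $(-1)^n=ie^{-\pi i\nu}$. This proves \eqref{forward} and \eqref{glory}.

\section{Proof of Corollary \ref{cor}}\label{sec5}

The estimates of Section \ref{sec4} for fixed $p$, together with \eqref{tail2}, show that $\sum_pE_p(0)\ll x^{2/3}$ for every $m$. By \eqref{fw}, $S_1(0)=\frac12x^2+\OO(x^{5/3})$, which is the first assertion.

Now let $m$ vary. For $1<m<p$,
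\[
\frac d{dm}\Theta_p(t_p)=-\frac{2pt_p}{m(m^2-t_p^2)^{1/2}}<0.
\]
Thus only countably many $m$ have a rainbow angle equal to $0$ or $\pi$. On a compact interval of $m$, the modulus of this derivative is $\asymp p$ for large $p$. The subset on which $\dist(\Theta_p(t_p),\pi\mathbb Z)<p^{-2}$ therefore has measure $\OO(p^{-2})$. By the Borel--Cantelli lemma, both $0$ and $\pi$ satisfy Condition \ref{cond} for almost every $m$. For these $m$, Theorem \ref{thm3}(ii) with $v=0$ shows that the two upper limits are finite.

At $v=0$ we have $g_1=g_2=t/2$. The terms of order $x^{3/2}$ in \eqref{forward} and \eqref{glory} are then absolutely convergent trigonometric series in $x$. Their coefficients are non-zero multiples of $A_p^{(1)}(t)\pm A_p^{(2)}(t)$. The order $p=0$ does not occur, so their frequencies $L_p(t)$ are positive. By Parseval's identity, it suffices to show that the frequencies are distinct and that some coefficient in each series is not zero.

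For given $\omega$, a ray is determined by $p$, $k$ and the sign of $\Theta_p'$, and it depends analytically on $m$ in an open set. Along it, $dL_p/dm=\partial\Psi_p/\partial m=2pu/m$. If two rays have the same $L_p=2pu-2s$ and the same derivative, then they have the same $pu$ and $s$, and so they coincide. Hence the difference of the frequencies of two distinct rays has only simple zeros. The frequencies are therefore distinct for all but countably many $m$.

Finally, the inequality $u/s>m$ implies that $|r|$ is strictly smaller for $j=2$ than for $j=1$ when $0<t<1$. Hence $|A_p^{(2)}|<|A_p^{(1)}|$ on $[\frac14,\frac12]$ for large $p$. This interval contains rays of every large order, since the variation of $\Theta_p$ on it is $\gg p$. The corollary is proved.

\section{Examples}\label{sec6}

The distribution of the rainbow angles is governed by the number $\beta=\arccos(1/m)$. Indeed, Taylor expansion gives
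\begin{equation}\label{angles}
\Theta_p(t_p)=-2p\beta+\delta_p,\qquad\delta_p=\frac{\sqrt{m^2-1}}p+\OO(p^{-3}).
\end{equation}
We consider one example with $\beta/\pi$ rational and one with $\beta/\pi$ irrational.

\subsection{The index $m=\sqrt2$}
Whenever $\beta/\pi$ is rational, $2p\beta$ takes only finitely many values modulo $2\pi$. By \eqref{angles}, each fixed $\theta$ then satisfies $|\theta-\theta_p|\gg1/p$ for large $p$. Thus \eqref{GO} holds at every $\theta\in(0,\pi)$ that is not a rainbow angle.

For $m=\sqrt2$ we have $\beta=\frac\pi4$. Since $t_p$ is the maximum point of $\Theta_p$ and $\Theta_p(1)=-2p\beta$,
\[
0<\delta_p<2\arcsin s_p\le2\arcsin\frac1{\sqrt3}<\frac\pi2\qquad(p\ge2).
\]
Hence none of $0$, $\frac\pi2$ and $\pi$ is a rainbow angle. In particular, \eqref{forward} and \eqref{glory} are valid, and $Q_{\rm ext}=2+\OO(x^{-1/2})$.

\subsection{The water drop, $m=4/3$}\label{water}
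The primary rainbow has $p=2$, with
\[
t_2=\sqrt{20/27},\quad\theta_2\approx137.97^\circ,\quad h_2\approx4.89,\quad L_2(t_2)=2\sqrt{7/3},\quad\sigma_2=-1,\quad k_2=0.
\]
Its term in the approximation \eqref{rainbow} for $S_1(\theta)$ is Airy's formula
\[
\frac8{27}e^{\pi i/4}\frac{x^{7/6}}{h_2^{1/3}}\sqrt{\frac{2\pi t_2}{\sin\theta}}\,e^{ix(L_2(t_2)+t_2(\theta-\theta_2))}\Ai\left(-h_2^{-1/3}x^{2/3}(\theta-\theta_2)\right).
\]
For $S_2(\theta)$, the factor $8/27$ is replaced by $288/4913$.

The number $2\cos\beta=\frac32$ is not an algebraic integer, so $\beta/\pi$ is irrational. By \eqref{angles}, the rainbow angles are dense in $[0,\pi]$. The angles that satisfy $|\theta-\theta_p|<p^{-8}$ for infinitely many $p$ therefore form a dense $G_\delta$ set. By Theorem \ref{thm2}, geometrical optics gives the leading behaviour of the amplitude at almost every angle, and yet $S_j(\theta)/x$ is unbounded for a residual set of angles.

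This example also shows that the exponent $7$ is critical. Let $7<a<a'$. By \eqref{angles} and Baker's theorem on linear forms in logarithms, $\|k\beta/\pi\|$ is bounded below by a power of $k$; we do not need this, however, since density alone suffices. Choose $p_1$ large with $\theta_{p_1}\in(0,\pi)$. Among the points at distance between $\frac12p_1^{-a}$ and $p_1^{-a}$ from $\theta_{p_1}$, Theorem \ref{thm2}(ii) applies to those that are approached in the same way by infinitely many further rainbows, and such points exist by the usual construction with nested intervals. Thus approximation of order $p^{-a}$, for any $a>7$, occurs and destroys the bound $S_j(\theta)=\OO(x)$, whereas the absence of approximation of some order $a<7$ guarantees \eqref{GO}. This is the sense in which Remark (1) is to be understood.

\section{Conclusion}\label{sec7}

We have derived geometrical optics, the rainbow and the glory from the exact solution of Maxwell's equations for a non-absorbing sphere, with the size parameter tending to infinity through all real values. The trapped waves do not affect the leading terms, because few of them can resonate together. The rainbows of high order do affect them, at angles that they approximate to an order greater than $7$.

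Several questions are not answered here. Theorem \ref{thm2} leaves undecided a borderline class of angles whose order of approximation is exactly $7$. We have not given rates for the error terms in \eqref{GO}--\eqref{glory}, and the surface waves that dominate the glory of small drops \cite{KN} are contained in those terms. Lastly, although the angles $0$ and $\pi$ satisfy Condition \ref{cond} for almost every index and for $m=\sqrt2$, we cannot decide whether they do so for $m=4/3$.

\appendix

\section{Debye's expansions}\label{appA}

The Riccati--Bessel functions are
\[
\psi_n(z)=\sqrt{\frac{\pi z}2}J_\nu(z),\qquad\chi_n(z)=-\sqrt{\frac{\pi z}2}Y_\nu(z),\qquad\xi_n=\psi_n-i\chi_n.
\]
Let $z$ be large and positive, and put $\varrho=|1-\nu^2/z^2|^{1/2}$. The symbol $[1]_z$ denotes any quantity which, for each fixed $K\ge1$, has the form
\[
1+\sum_{k=1}^{K-1}\frac{U_k(\varrho^2)}{(z\varrho^3)^k}+\OO\left(\frac1{(z\varrho^3)^K}\right).
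\]
Here the $U_k$ are polynomials independent of $\nu$ and $z$, which may differ from one occurrence to the next. When $z\varrho^3$ is large enough, products and quotients of such quantities are of the same form.

For $\nu\le z-z^{1/3}$, with $\phi=z\varrho-\nu\arccos(\nu/z)-\frac\pi4$,
\begin{equation}\label{A1}
\xi_n(z)=\varrho^{-1/2}e^{i\phi}[1]_z,\qquad\xi_n'(z)=i\varrho^{1/2}e^{i\phi}[1]_z.
\end{equation}
For $z+z^{1/3}\le\nu\le mz$, with $\eta=\nu\operatorname{arccosh}(\nu/z)-z\varrho$,
\begin{equation}\label{A2}
\begin{aligned}
\psi_n(z)&=\tfrac12\varrho^{-1/2}e^{-\eta}[1]_z,&\qquad\psi_n'(z)&=\tfrac12\varrho^{1/2}e^{-\eta}[1]_z,\\
\chi_n(z)&=\varrho^{-1/2}e^\eta[1]_z,&\qquad\chi_n'(z)&=-\varrho^{1/2}e^\eta[1]_z.
\end{aligned}
\end{equation}
For $\nu\ge mz$, the formulae \eqref{A2} hold with $1+\OO(1/\nu)$ in place of $[1]_z$.

These are Debye's expansions \cite[\S10.19(ii)]{DLMF}. Their $k$th terms are $\nu^{-k}$ times polynomials in $\nu/(z\varrho)$ that contain only the powers $k,k+2,\dots,3k$, which gives the form of $[1]_z$. For $\nu\ge z/(2m)$, the stated uniformity follows on inserting the large-argument expansions of the Airy functions into Olver's uniform expansions (\cite[Ch.~11, \S10]{Olver}, \cite[\S10.20(i)]{DLMF}). For $\nu<z/(2m)$ we use \eqref{A1} only with $K=1$. It is then the Liouville--Green approximation \cite[Ch.~6, Theorem~2.2]{Olver}, whose error-control function has variation $\OO(1/z)$ on $(z,+\infty)$.

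\section{Exponential sums and lattice points}\label{appB}

We use three classical estimates of van der Corput (\cite[Ch.~VIII, \S1.2]{Stein}, \cite[Ch.~IV]{Titch}, \cite[Ch.~V, \S4]{Zyg}), combined with partial summation or integration. Let $F$ be real and continuously differentiable on $[\alpha,\beta]$, and smooth in the interior. Let $V(h)$ be the sum of the supremum of $|h|$ and the total variation of $h$ on this interval.

\begin{enumerate}
\item[(V1)] Let $l\in\{1,2,3\}$ and $|F^{(l)}|\ge\lambda>0$, with $F'$ monotonic if $l=1$. Then
\[
\int_\alpha^\beta h(t)e^{iF(t)}dt\ll\lambda^{-1/l}V(h).
\]
\item[(V2)] Let $F'$ be monotonic and $|F'|\le2\pi(k_0+\frac34)$, where $k_0\ge0$ is an integer. Then, with a constant that depends only on $k_0$,
\[
\sum_{\alpha\le n\le\beta}h(n)e^{iF(n)}=\sum_{|k|\le k_0}\int_\alpha^\beta h(t)e^{i(F(t)-2\pi kt)}dt+\OO(V(h)).
\]
\item[(V3)] If $|F''|\ge\lambda>0$, then
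\[
\sum_{\alpha\le n\le\beta}h(n)e^{iF(n)}\ll\left(|F'(\beta)-F'(\alpha)|+1\right)(\lambda^{-1/2}+1)V(h).
\]
\end{enumerate}

We also need a special case of a result of Branton and Sargos \cite{BS}. If $N\ge1$ and $|F''|\asymp N^{-3}$ on an interval $I$ of length at most $N$, then
\begin{equation}\label{lattice}
\#\{n\in I\cap\mathbb Z:\|F(n)\|\le\delta\}\ll1+N^{3/2}\delta^{1/2}\qquad(\delta>0).
\end{equation}
The proof is short. We may assume that $\delta<1/N$ and, after subdivision, that $I$ has length at most $\gamma N$ with $\gamma$ a small constant. For three of the counted integers $n_i$, let $l_i$ be the integer nearest to $F(n_i)$. Then
\[
\det[1,n_i,l_i]=\det[1,n_i,F(n_i)]+\OO(\gamma N\delta)\ll\gamma^3+\gamma.
\]
The left-hand side is an integer, so it vanishes. All the points $(n,l)$ therefore lie on one line. Suppose that there are at least $2k+1$ of them, with $k\ge1$, and select three whose abscissae are at least $k$ apart. The second divided difference of $F$ at these abscissae has modulus at most $2\delta/k^2$, and it is also $\gg N^{-3}$. Hence $k\ll N^{3/2}\delta^{1/2}$, which proves \eqref{lattice}.

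\end{document}
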